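# Convergence and Divergence of Cumulant Closure in the Time-Dependent Setting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cumulant closure reduces the moment equations of a stochastic system to finitely many differential equations by discarding all cumulants above a chosen order $N$. It is widely used in the expectation that raising $N$ recovers the true evolution, but the evidence for this is largely numerical and is mixed. We show that the expectation is false, and we determine when it fails for linear systems with coloured multiplicative noise. Consider $\dot Y=(A+X_tB)Y$, where $A,B$ are arbitrary matrices and $X$ is an Ornstein–Uhlenbeck process driven by Lévy noise. Each cumulant of $Y$ has an explicit critical time, set by the spectral radius of $B$ and the radius of convergence of the cumulant series of the noise. Before this time the closure converges geometrically. After it, for generic $Y_0$, the closure grows exponentially along a subsequence of orders. In particular, for a passive scalar advected by a bounded random velocity, the closure can fail for the mean field on every time interval. We also prove divergence, for generic initial laws, for every scalar diffusion with a confining polynomial drift of degree at least three.

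## 1 Introduction

### 1.1 Literature Review, Contributions and Outline

In a nonlinear stochastic system the evolution of each moment involves moments of higher order, so any computation must close the hierarchy. A standard choice is to set all cumulants of order above $N$ to zero. For $N=2$ this is the Gaussian approximation. Higher orders are used in turbulence [7], random vibration [18], chemical kinetics [15], interacting particle systems [19] and quantum optics [4, 6], and related truncations appear in nonlinear filtering [10]. The review [9] describes the accuracy of such closures as a largely unresolved problem.

The basic question is whether, on a fixed time interval, the closure converges to the true solution as $N\to\infty$. Kerber, Ritsch and Ostermann [6], writing about open quantum systems, note that improvement with the order is commonly assumed, and that neither a general convergence proof nor an applicability criterion is available. By Marcinkiewicz's theorem [11], no probability law has a polynomial cumulant generating function of degree above two; see [5]. This does not decide whether the cumulants of low order converge. Computations show unphysical solutions [15], dependence on the parity of the order [4], and instability at high order [16]. For a different moment closure and a particular class of equations, exponential convergence is proved in [3].

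Two earlier observations are close to our results. Bender, Karapoulitidis and Klevansky [1] found numerically that truncations of the algebraic Dyson–Schwinger equations, a stationary problem, approach incorrect limits. They related the growth of the discarded cumulants to the nearest zero of the generating function. In the pure selection model of population genetics [2] the hierarchy is $\dot\kappa_n=\kappa_{n+1}$, so the closure is a Taylor polynomial and its time of convergence can be read off. We know of no corresponding theorem for the initial value problem of a stochastic differential equation.

Our main setting is the classical test case for closures, a linear system with a fluctuating coefficient [7, 8, 17]. We make the following contributions.

1. Theorem 2.1 shows that the $k$th cumulant converges geometrically up to an explicit time $T_k$.
2. Theorem 2.2 shows that $T_k$ is sharp. Corollaries 2.3 and 2.4 give bounded systems for which the closure converges on no time interval.
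3. Theorem 2.6 shows that the closure diverges for generic initial laws in every scalar diffusion with a confining polynomial drift of degree at least three.

The main difficulty is the lower bound. The closure is not a partial sum of a power series. In the simplest case it is a sum of exponentials, and such approximations often converge beyond the disc of convergence of the series they match. We exclude this by proving a stability estimate in complex time that is sharp to first order at the edge of the disc, and then applying the two-constants theorem. The stability estimate uses Ovsyannikov's device of a shrinking radius of analyticity [12].

Subsections 1.2 and 1.3 fix notation and the model. Section 2 defines the closure and proves the theorems, using lemmas established in the appendices. Section 3 lists open questions.

### 1.2 Notation

For $b,y\in\mathbb C^d$ we write $b\cdot y=\sum_i b_iy_i$. The symbol $\|\cdot\|$ denotes the $\ell^1$ norm of a vector, the induced norm of a matrix, and the sum of the moduli of the coefficients of a polynomial in $b$. For $P=\sum_m P_m(b)\zeta^m$ we set $\|P\|_r=\sum_m\|P_m\|r^m$. These norms are submultiplicative. We write $[s^n]F$ for the coefficient of $s^n$ in $F$. For formal series, $O(c^n)$ means divisible by $c^n$.

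To matrices $A,B$ we associate the derivations
$$\mathcal A=\sum_{i,j}b_iA_{ij}\partial_{b_j},\qquad \mathcal B=\sum_{i,j}b_iB_{ij}\partial_{b_j}.$$
Then $\mathcal B(b\cdot y)=b\cdot By$, and $\|\mathcal BP\|\le k\|B\|\,\|P\|$ if $P$ is homogeneous of degree $k$. The spectral radius of $B$ is $\beta$. For each $\beta'>\beta$, rescaling a Jordan basis gives coordinates in which $\|B\|\le\beta'$. Constants $C$ may change from line to line and never depend on $N$.

### 1.3 Cumulant Hierarchy

We consider
$$dX_t=-\gamma X_t\,dt+dL_t,\qquad dY_t=(A+X_tB)Y_t\,dt,\qquad Y_0=y_0. \tag{1.1}$$
Here $\gamma\ge0$, the matrices $A,B\in\mathbb C^{d\times d}$ and the vector $y_0\in\mathbb C^d$ are deterministic, and $L$ is a real Lévy process independent of the real random variable $X_0$. This includes a constant random coefficient, the usual Ornstein–Uhlenbeck process with any initial law, and shot noise. The pair $(X,Y)$ is a Markov process with quadratic drift. Write
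$$K_0(z)=\log\mathbb E e^{zX_0}=\sum_{n\ge1}\kappa_n\frac{z^n}{n!},\qquad \psi(z)=\log\mathbb Ee^{zL_1}=\sum_{n\ge1}\psi_n\frac{z^n}{n!}.$$

The joint cumulants of $(X_t,Y_t)$ are generated by $K(t,z,b)=\log\mathbb E\exp(zX_t+b\cdot Y_t)$, understood as a formal series. They obey
$$\partial_tK=\psi(z)-\gamma z\,\partial_zK+\mathcal AK+\mathcal B\partial_zK+(\partial_zK)(\mathcal BK). \tag{1.2}$$
The term $\mathcal B\partial_zK$ couples each order to the next. We denote by $\Gamma_k(t)$ the part of $K(t,0,b)$ that is homogeneous of degree $k$ in $b$. It encodes the $k$th cumulant of $Y_t$; in particular $\Gamma_1(t)=b\cdot\mathbb EY_t$.

## 2 The Cumulant Closure

Subsection 2.1 defines the closure and states the assumptions. Subsections 2.2 and 2.3 treat times before and after the critical time, and Subsection 2.4 draws consequences. Subsection 2.5 concerns scalar nonlinear diffusions.

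### 2.1 The Algorithm

The closure of order $N$ is the polynomial $K^N(t,z,b)$, of total degree at most $N$ in $(z,b)$, that satisfies (1.2) and the initial condition $K_0(z)+b\cdot y_0$ up to terms of total degree above $N$. For $k\le N$ it yields an approximation $\Gamma_k^N(t)$ of $\Gamma_k(t)$. The closure commutes with linear changes of coordinates. When $Y$ is complex, these equations form a closed subsystem of the closure for $(X,\operatorname{Re}Y,\operatorname{Im}Y)$.

**Assumption H.** The variables $X_0$ and $L_1$ have finite exponential moments near the origin. We write $\rho_0,\rho_\psi\in(0,\infty]$ for the radii of convergence of $K_0$ and $\psi$, and set $\rho=\min\{\rho_0,\rho_\psi\}$.

**Assumption D.** The initial vector satisfies $\lim_{n\to\infty}\|B^ny_0\|^{1/n}=\beta$.

Assumption D holds for all $y_0$ outside a proper subspace. Define
$$s(t)=\int_0^te^{-\gamma u}\,du,\qquad T_k=\sup\{t\ge0:\ k\beta\,s(t)<\rho\}. \tag{2.1}$$
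Thus $T_k=\rho/(k\beta)$ when $\gamma=0$. When $\gamma>0$, we have $T_k=-\gamma^{-1}\log(1-\gamma\rho/(k\beta))$ if $k\beta>\gamma\rho$, and $T_k=\infty$ otherwise. We use the convention $1/0=\infty$.

In the proofs we replace $B$ by $cB$, where $c$ is a complex parameter that is finally set to $1$. We also change variables to $s=s(t)$ and $\zeta=e^{-\gamma t}z$, noting that $e^{-\gamma t}=1-\gamma s$. Write $K=\sum_kU_k(s,\zeta,b)$ with $U_k$ homogeneous of degree $k$ in $b$, and $U_k=\sum_mU_{k,m}\zeta^m$. Then (1.2) becomes
$$U_0(s,\zeta)=K_0(\zeta)+\int_0^s\psi\Big(\frac{\zeta}{1-\gamma u}\Big)\frac{du}{1-\gamma u}, \tag{2.2}$$
$$\partial_sU_k=\frac{\mathcal AU_k}{1-\gamma s}+c\,\mathcal B\partial_\zeta U_k+c\sum_{j=0}^{k-1}(\partial_\zeta U_j)\,\mathcal BU_{k-j},\qquad U_k(0)=\delta_{k1}\,b\cdot y_0, \tag{2.3}$$
for $k\ge1$. The closure $U_k^N$ has degree at most $N-k$ in $\zeta$ and satisfies these equations up to that degree. Moreover $\Gamma^N_k(t)=U^N_{k,0}(s(t))$.

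Given $U^N_0,\dots,U^N_{k-1}$, the equation for $U_k^N$ is linear. Hence $U_k^N$ is holomorphic for $|s|<1/\gamma$ and entire in $c$. In particular, the closure exists for all $t\ge0$ at every order.

### 2.2 Convergence Theorem: Before the Critical Time

**Theorem 2.1 (Convergence).** Let Assumption H hold, and let $k\ge1$ and $T<T_k$. Then $Y_t$ has finite moments of order $k$ for $t\le T$. The number $k\beta s(T)/\rho$ is less than one, and for every $\theta>k\beta s(T)/\rho$ there is $C$ such that
$$\sup_{t\le T}\|\Gamma_k^N(t)-\Gamma_k(t)\|\le C\theta^N\qquad\text{for all }N\ge k.$$

The proof uses three auxiliary results.

1. The true cumulant $\Gamma_k(t)$ is holomorphic in $c$ for $k|c|\,\|B\|s(t)<\rho$. See Lemma A.1.
2. In the same range of $c$ the closure grows at most polynomially in $N$. See Lemma B.1.
3. The two agree to order $N$ at $c=0$. See Lemma B.2.

*Proof.* Put $S=s(T)$. Choose $c_0>1$ and $\beta'>\beta$ such that $1/c_0<\theta$ and $kc_0\beta'S<\rho$, and use coordinates in which $\|B\|\le\beta'$. By items 1 and 2, the function $c\mapsto\Gamma_k^N(t)-\Gamma_k(t)$ is holomorphic on $|c|\le c_0$ and bounded there by $CN^{k-1}$, uniformly in $t\le T$. By item 3 it has a zero of order at least $N+1$ at the origin. The Schwarz lemma bounds its value at $c=1$ by $CN^{k-1}c_0^{-N-1}\le C\theta^N$. ∎

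### 2.3 Divergence Theorem: After the Critical Time

**Theorem 2.2 (Divergence).** Let Assumptions H and D hold, and let $k\ge1$ and $T>T_k$. Then
$$\limsup_{N\to\infty}\ \sup_{T_k\le t\le T}\|\Gamma_k^N(t)\|^{1/N}>1 .$$

The proof studies the difference between consecutive orders,
$$F_N(s)=U^{N+1}_{k,0}(s)-U^N_{k,0}(s),$$
at $c=1$. It relies on the following elements.

1. A bound on the closure at complex times. See Lemma B.1.
2. The function $F_N$ vanishes to order $N+1$ at $s=0$, and its first two coefficients involve an explicit polynomial $Q_{N+1,k}(b)$. See Lemma C.1.
3. The polynomials satisfy $\|Q_{l,k}\|^{1/l}\to k\beta$. See Lemma A.2.
4. A consequence of the two-constants theorem. See Lemma C.2.

*Proof.* Since $T_k<\infty$, we have $\rho<\infty$ and $k\beta>\gamma\rho$. Set $s_*=s(T_k)=\rho/(k\beta)<1/\gamma$, and define
$$g_N(w)=\frac{F_N(s_*w)}{w^{N+1}},\qquad h_N=\frac1N\log\|g_N\|.$$
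By item 2, $g_N$ is holomorphic on a disc of radius greater than one that does not depend on $N$. Hence $h_N$ is subharmonic there.

**Step 1: an upper bound near the unit circle.** Take $\delta>0$ with $S=(1+\delta)s_*<1/\gamma$. Let $\beta'>\beta$, put $a=k\beta'$, and let $\eta>0$ be small. Define $u_1=(aS-\rho+2\eta)/(a-\gamma\rho)$, which lies in $(0,S)$. Let $r$ be the continuous function with $r(0)=\rho-\eta$, slope $-\gamma\rho$ on $[0,u_1]$ and slope $-a$ on $[u_1,S]$. Then $r(S)=\eta$ and $r(u)<\rho(1-\gamma u)$, so Lemma B.1 applies with $c_0=1$. The integral in that lemma satisfies
$$\int_0^S\frac{(a+\dot r)_+}{r}\,du\le\frac{(a-\gamma\rho)u_1}{r(u_1)}=\frac{aS-\rho+2\eta}{\rho-\eta-\gamma\rho u_1}.$$
As $\beta'\downarrow\beta$ and $\eta\downarrow0$, we have $u_1\to\rho\delta/(k\beta-\gamma\rho)$, and the right-hand side tends to $\delta+O(\delta^2)$. Dividing by $w^{N+1}$ on the circle $|w|=1+\delta$ subtracts $\log(1+\delta)$ from this exponent, so the terms of first order cancel. By the maximum principle,
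$$\limsup_{N\to\infty}\ \max_{|w|\le1+\delta}h_N(w)\le C\delta^2\qquad\text{for all small }\delta>0. \tag{2.4}$$

**Step 2: a lower bound near the origin.** We claim that
$$\limsup_{N\to\infty}\ \max_{|w|\le1/2}h_N(w)\ge0. \tag{2.5}$$
Suppose first that $\rho=\rho_0$. By Lemma C.1,
$$g_N(0)=s_*^{N+1}\frac{\kappa_{N+1}}{(N+1)!}\,Q_{N+1,k}.$$
Item 3 and the Cauchy–Hadamard formula give $\limsup\|g_N(0)\|^{1/N}=s_*k\beta/\rho=1$, which proves (2.5).

Suppose now that $\rho=\rho_\psi<\rho_0$. By Lemma C.1,
$$g_N'(0)=s_*^{N+2}\,[s^{N+2}]F_N^0+s_*^{N+2}\frac{\psi_{N+1}}{(N+2)!}\,Q_{N+1,k},$$
where $F_N^0$ is the function $F_N$ for the model with $L=0$. That model has $\rho_0$ in place of $\rho$. The last assertion of Lemma B.1 therefore bounds $F^0_N$ by $CN^{k-1}$ on a disc of radius greater than $s_*$, and the first term decays exponentially by Cauchy's estimate. The $N$th root of the norm of the second term has upper limit one, as before. Since $\|g_N'(0)\|\le2\max_{|w|\le1/2}\|g_N\|$, we obtain (2.5).

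**Step 3: conclusion.** Choose a small $\delta_1>0$ with $(1+\delta_1)s_*\le s(T)$. In view of (2.4) and (2.5), Lemma C.2 gives
$$\limsup_{N\to\infty}\ \max_{w\in[1,1+\delta_1]}\big(h_N(w)+\log w\big)>0.$$
Thus $\|F_N\|$ is exponentially large somewhere on $[s_*,s(T)]$, for infinitely many $N$. Since $F_N(s(t))=\Gamma_k^{N+1}(t)-\Gamma_k^N(t)$, the theorem follows. ∎

### 2.4 Consequences: Failure on Every Time Interval

The critical times decrease with $k$. This gives a criterion for convergence of the closure as a whole.

**Corollary 2.3.** Let Assumptions H and D hold, with $\beta>0$.

1. If $\rho=\infty$, every cumulant of $Y$ converges on every bounded time interval.
2. If $\rho<\infty$, there is no $T>0$ such that all cumulants of $Y$ converge uniformly on $[0,T]$.
3. Suppose that $L$ is zero or a Brownian motion, and that $\mathbb E\exp(|X_0|^q)<\infty$ for some $q>1$. Then $\rho=\infty$ if and only if $X_0$ is Gaussian or constant.

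*Proof.* The first statement is Theorem 2.1. The second follows from Theorem 2.2, since $T_k\to0$. For the third, $\rho=\rho_0$, and $\mathbb Ee^{zX_0}$ is entire of finite order. If $\rho_0=\infty$ this function has no zeros, so $K_0$ is a polynomial by Hadamard's theorem. Marcinkiewicz's theorem [11] states that a polynomial cumulant generating function has degree at most two. The converse is clear. ∎

For partial differential equations the failure already affects the mean. Consider a passive scalar on the circle,
$$\partial_t\phi+X_t\,\partial_x\phi=\nu\,\partial_x^2\phi,\qquad \nu\ge0,$$
with deterministic initial datum $\phi_0\in L^2$. The exact mean satisfies $\|\mathbb E\phi(t)\|_{L^2}\le\|\phi_0\|_{L^2}$. Let $\bar\phi^N$ be the mean given by the closure of order $N$, defined through its Fourier coefficients.

**Corollary 2.4.** Let Assumption H hold with $\rho<\infty$, and suppose that $\phi_0$ is not a trigonometric polynomial. Then, for every $T>0$,
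$$\limsup_{N\to\infty}\ \sup_{t\le T}\|\bar\phi^N(t)\|_{L^2}^{1/N}>1 .$$

*Proof.* The equations for cumulants containing one factor of $\phi$ decouple across Fourier modes. Mode $n$ solves (1.1) with $d=1$, $A=-\nu n^2$ and $B=-in$. Choose $n$ with $\hat\phi_0(n)\ne0$ and $|n|s(T)>\rho$, and apply Theorem 2.2 with $k=1$. ∎

**Remark 2.5.** The following examples illustrate (2.1).

- For the random oscillator $\dot Y=iXY$, with $X$ constant in time and uniform on $[-1,1]$, we have $|Y|=|y_0|$ and $T_k=\pi/k$.
- If $X$ is instead a normalized sum of $m$ independent signs, then $T_k=\pi\sqrt m/(2k)$. Failure thus occurs for laws arbitrarily close to a Gaussian.
- Let $X_0=0$, let $L$ be compound Poisson with jumps that are exponential of mean one, and let $\dot Y=-XY$ with $y_0=1$. The initial state is deterministic, $0<Y\le1$, and $\rho=1$. The mean converges on all bounded intervals if and only if $\gamma\ge1$.
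- For the parametric oscillator $\ddot y+(\omega^2+X_t)y=0$ the matrix $B$ is nilpotent. Every cumulant converges for all times.

### 2.5 Generic Divergence: Scalar Nonlinear Diffusions

We now consider
$$dX_t=-V'(X_t)\,dt+\sqrt2\,dW_t,$$
where $V'$ is a real polynomial of odd degree $p\ge3$ with leading coefficient $v>0$. The hierarchy is $\partial_tK=z^2-z\,e^{-K}V'(\partial_z)e^K$. Its closure of order $N$ is a polynomial system for the approximate cumulants $\kappa_1^N,\dots,\kappa_N^N$.

The closure is defined for every initial law in the space $\mathcal P_\infty$ of probability measures with all moments finite. This space is complete for the metric
$$d(\mu,\mu')=\sum_{n\ge0}2^{-n}\min\Big\{1,\int(1+|x|)^n\,d|\mu-\mu'|\Big\}.$$

**Theorem 2.6 (Generic Divergence).** There is a dense $G_\delta$ subset of $\mathcal P_\infty$ whose elements $\mu$ have the following properties. The law $\mu$ is determined by its moments. For every $M>0$ there are an order $N$ and a time $t<1/M$ such that the closure started from $\mu$ exists on $[0,t]$ and has variance $\kappa_2^N(t)<-M$.

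*Proof.* Write $m_n$ for the moments of $\mu$. For each integer $M$, the set where $\sum_n m_{2n}^{-1/(2n)}>M$ is open. It contains all compactly supported laws and is therefore dense. On the intersection of these sets Carleman's condition holds.

Let $G_M$ be the set of laws for which suitable $N$ and $t$ exist. It is open by continuous dependence on initial data. By Baire's theorem it suffices to prove that it is dense.

Fix $\mu$, and take $N=2+j(p-1)$ with $j$ odd. Consider the initial cumulants $(\kappa_1,\dots,\kappa_{N-1},\kappa_N+\lambda^N)$, where the $\kappa_n$ are those of $\mu$. Rescale by $\kappa^N_n=\lambda^n\tilde\kappa_n$ and $t=\lambda^{1-p}\tilde t$. As $\lambda\to\infty$, the rescaled system converges to the closure of $\partial_{\tilde t}K=-vz\,e^{-K}\partial_z^pe^K$, with initial data $(0,\dots,0,1)$.

Give $\tilde\kappa_n$ weight $n$. In the limiting system, the derivative of $\tilde\kappa_n$ is $-vn\,\tilde\kappa_{n+p-1}$ plus nonlinear terms of weight $n+p-1$. Hence $[\tilde t^{\,i}]\tilde\kappa_2$ is a polynomial of weight $2+i(p-1)$ in the initial data. For our data it vanishes when $i<j$, and when $i=j$ only the linear terms contribute. Thus
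$$\tilde\kappa_2(\tilde t)=\frac{(-v\tilde t)^j}{j!}\prod_{i=0}^{j-1}\big(2+i(p-1)\big)+O(\tilde t^{\,j+1}),$$
which is negative for small $\tilde t>0$. Undoing the scaling, we can fix $\lambda$ so large that $\kappa_2^N(t)<-M$ at some $t<1/M$.

Finally, let $\mu_x=(1-\varepsilon)\mu+\varepsilon\delta_x$ with $\varepsilon=(\lambda/x)^N$. As $x\to\infty$, the first $N$ cumulants of $\mu_x$ converge to the initial data above, and $\limsup d(\mu,\mu_x)\le2^{1-N}$. So $\mu_x\in G_M$ for large $x$. Since $N$ may be taken arbitrarily large, $G_M$ is dense. ∎

## 3 Discussion and Future Directions

Raising the order of a cumulant closure does not in general recover the true evolution, even for bounded systems whose closures exist for all time. For the class (1.1), the inequality $k\beta s(t)<\rho$ is a sharp criterion for convergence. Several questions remain.

1. Theorem 2.6 is weaker than Theorem 2.2, because a generic element of $\mathcal P_\infty$ has no exponential moments. We have not decided whether the closure converges for a cubic drift with Gaussian initial data.
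2. Theorem 2.2 concerns the supremum over an interval beginning at $T_k$, along a subsequence of orders. It does not describe the behaviour at $T_k$ itself or at a prescribed later time.
3. It would be useful to find the critical times when $Y$ acts back on $X$, and for the stochastic hierarchies of nonlinear filtering.

## A Auxiliary Results

**Lemma A.1.** Let Assumption H hold. If $a\ge0$ and $a\,s(T)<\rho$, then $\mathbb E\exp\big(a\int_0^T|X_u|\,du\big)<\infty$. Consequently, if $kc_0\|B\|s(T)<\rho$, then $\Gamma_k(t)$ is holomorphic in $c$ on $|c|\le c_0$, and is bounded there uniformly in $t\le T$.

*Proof.* The functions $e^{K_0}$ and $e^\psi$ are holomorphic for $|z|<\rho$, so the moment series of $X_0$ and $L_1$ converge there. Hence $\mathbb Ee^{r|X_0|}$ and $\mathbb Ee^{r|L_1|}$ are finite for $r<\rho$. The second property is equivalent to integrability of $e^{r|x|}$ over $\{|x|>1\}$ against the Lévy measure [14, Theorem 25.3].

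Let $J$ be the sum of the moduli of those jumps of $L$ in $[0,T]$ that exceed one in modulus. It is compound Poisson, and $\mathbb Ee^{rJ}<\infty$ for $r<\rho$. Let $X^\flat$ solve the first equation in (1.1), started from zero, with these jumps removed. Then
$$\int_0^T|X_u|\,du\le s(T)\,|X_0|+s(T)\,J+\int_0^T|X_u^\flat|\,du,$$
and the three terms are independent. A Lévy process with bounded jumps has an entire cumulant function, so the exponential moments of $X_u^\flat$ of every order are bounded for $u\le T$. By Jensen's inequality the last term has all exponential moments. This proves the first claim.

The vector $Y_t$ is entire in $c$ and satisfies $\|Y_t\|\le\|y_0\|\exp\big(T\|A\|+|c|\,\|B\|\int_0^T|X_u|\,du\big)$. The second claim follows by dominated convergence, since $\Gamma_k$ is a polynomial in the moments of order at most $k$. ∎

Define polynomials in $b$ by
$$Q_l=e^{-b\cdot y_0}\,\mathcal B^l\,e^{b\cdot y_0},$$
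and let $Q_{l,k}$ be the homogeneous part of $Q_l$ of degree $k$. The product rule gives
$$Q_{l,k}=\mathcal BQ_{l-1,k}+(b\cdot By_0)\,Q_{l-1,k-1},\qquad Q_{k,k}=(b\cdot By_0)^k,\qquad Q_{l,0}=0\quad(l\ge1). \tag{A.1}$$

**Lemma A.2.** If Assumption D holds and $\beta>0$, then $\|Q_{l,k}\|^{1/l}\to k\beta$ as $l\to\infty$, for each $k\ge1$.

*Proof.* Expanding the two exponentials,
$$Q_{l,k}=\sum_{j=0}^k\frac{(-b\cdot y_0)^{k-j}\,\mathcal B^l(b\cdot y_0)^j}{j!\,(k-j)!}.$$
For any matrix $M$ and vector $y$, the Jordan form shows that $\lim\|M^ly\|^{1/l}$ exists and equals the exponential type of $w\mapsto e^{wM}y$. Now $e^{w\mathcal B}(b\cdot y_0)^j=(b\cdot e^{wB}y_0)^j$ has norm $\|e^{wB}y_0\|^j$, and so has type $j\beta$. Hence $\|\mathcal B^l(b\cdot y_0)^j\|^{1/l}\to j\beta$, and the term $j=k$ dominates the sum. ∎

## B Technical Results for Theorem 2.1

**Lemma B.1 (Stability).** Let Assumption H hold. Let $\|B\|\le\beta'$, $c_0>0$ and $S<1/\gamma$, and put $a=kc_0\beta'$. Let $r\colon[0,S]\to(0,\infty)$ be continuous, piecewise affine and nonincreasing, with $r(u)<\rho(1-\gamma u)$. Then, for all $N\ge k$ and all complex $s,c$ with $|s|\le S$ and $|c|\le c_0$,
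$$\|U^N_{k,0}(s)\|\le CN^{k-1}\exp\Big(N\int_0^S\frac{(a+\dot r(u))_+}{r(u)}\,du\Big).$$
In particular, $\|U^N_{k,0}(s)\|\le CN^{k-1}$ if $aS<\rho$.

*Proof.* Fix $\omega\in\mathbb C$ with $|\omega|=1$, and set
$$n_j(u)=\|U_j^N(u\omega)\|_{r(u)},\qquad m_j(u)=\|\partial_\zeta U_j^N(u\omega)\|_{r(u)}.$$
The ratio $r(u)/(1-\gamma u)$ stays in a compact subset of $(0,\rho)$, so (2.2) gives $m_0\le C$. For $j\ge1$ the bound on the degree gives $m_j\le Nn_j/r$.

Truncation does not increase $\|\cdot\|_r$, and $\partial_r\|P\|_r=\|\partial_\zeta P\|_r$. Hence (2.3) implies, for $1\le j\le k$ and almost every $u$,
$$\dot n_j\le(jc_0\beta'+\dot r)\,m_j+Cn_j+C\sum_{i=1}^{j-1}m_i\,n_{j-i}\le(N\dot e_j+C)\,n_j+CN\sum_{i=1}^{j-1}n_i\,n_{j-i},$$
where
$$e_j(u)=\int_0^u\frac{(jc_0\beta'+\dot r)_+}{r}.$$
Because $\dot r\le0$, the map $x\mapsto(x+\dot r)_+$ is superadditive on $[0,\infty)$. Therefore $e_i+e_{j-i}\le e_j$. Grönwall's inequality and induction on $j$ give $n_j\le CN^{j-1}e^{Ne_j}$, which proves the first bound.

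Now let $aS<\rho$. If $\rho<\infty$, set $a'=\max\{a,\gamma\rho\}$ and take $r(u)=r_0-a'u$ with $a'S<r_0<\rho$. If $\rho=\infty$, take $r(u)=1+a(S-u)$. In both cases the integral vanishes. ∎

The untruncated system (2.3) has a unique solution in formal power series in $(c,\zeta)$, with coefficients holomorphic for $|s|<1/\gamma$. Indeed, each power of $c$ is determined from the lower powers by a linear differential equation.

For real $s$ this solution is the expansion of the true joint cumulants. To see this, note that $\tilde X=e^{\gamma t}X_t$ has independent increments, so that $\exp(\zeta\tilde X-U_0)$ is a martingale, while $Y$ is absolutely continuous. For small $c$ and $\zeta$, Lemma A.1 and Hölder's inequality allow us to differentiate $W_j=\mathbb E[(b\cdot Y)^je^{\zeta\tilde X}]$, which gives
$$\partial_sW_j=\Big(\partial_sU_0+\frac{\mathcal A}{1-\gamma s}+c\,\mathcal B\partial_\zeta\Big)W_j.$$
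Taking the logarithm of $\sum_jW_j/j!$ yields (2.3).

**Lemma B.2 (Consistency).** For $1\le k\le N$ and $0\le m\le N+1-k$, let $D_{k,m}=U_{k,m}-U^N_{k,m}$, where $U^N_{k,N+1-k}=0$. Then $D_{k,m}=O(c^{N+1-m})$. In particular, $\Gamma_k-\Gamma_k^N=O(c^{N+1})$.

*Proof.* At $c=0$, the function $U_1$ does not depend on $\zeta$, and $U_k=0$ for $k\ge2$. Induction in (2.3) then gives
$$\partial_\zeta U_1=O(c),\qquad U_k=O(c^k)\quad(k\ge2). \tag{B.1}$$
This proves the claim for $m=N+1-k$.

For $m\le N-k$ we subtract the two equations and write each difference of products as
$$\partial_\zeta(U_j-U_j^N)\,\mathcal BU_{k-j}+(\partial_\zeta U_j^N)\,\mathcal B(U_{k-j}-U^N_{k-j}).$$
Put $\ell=\mathcal BU_{1,0}|_{c=0}$, and note that $D_{0,m'}:=U_{0,m'}-U^N_{0,m'}$ vanishes for $m'\le N$. Using (B.1), we obtain
$$\partial_sD_{k,m}=\frac{\mathcal AD_{k,m}}{1-\gamma s}+c\,(m+1)\big(\mathcal BD_{k,m+1}+\ell\,D_{k-1,m+1}\big)+c\,R_{k,m},\qquad D_{k,m}(0)=0. \tag{B.2}$$
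Each term of $R_{k,m}$ either is linear in some $D_{j,m'}$ with $m'\le m$, or is some $D_{j,m+1}$ multiplied by a factor $O(c)$.

Suppose that $D_{k,m}=O(c^{\min\{n,N+1-m\}})$ for all $k,m$, as is trivially true for $n=0$. Then (B.2) gives the same statement with $n+1$ in place of $n$. The lemma follows by induction, and it also follows that $c\,R_{k,m}=O(c^{N+2-m})$. ∎

## C Technical Results for Theorem 2.2

**Lemma C.1 (First Discrepancy).** Let $1\le k\le N$ and $c=1$. Then $F_N(s)=O(s^{N+1})$, and
$$[s^{N+1}]F_N=\frac{\kappa_{N+1}}{(N+1)!}\,Q_{N+1,k},\qquad [s^{N+2}]F_N=[s^{N+2}]F_N^0+\frac{\psi_{N+1}}{(N+2)!}\,Q_{N+1,k},$$
where $F_N^0$ denotes $F_N$ for $\psi=0$.

*Proof.* We restore the parameter $c$. Multiplying $c$, $A$, $\gamma$ and $\psi$ by a common factor has the same effect on (2.2) and (2.3) as multiplying $s$ by that factor. Hence $[s^n]F_N$ is a homogeneous polynomial of degree $n$ in $c$, $\gamma$, the entries of $A$ and the $\psi_i$.

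By Lemma B.2, applied at orders $N$ and $N+1$, we have $F_N=D_{k,0}+O(c^{N+2})=O(c^{N+1})$. It follows that $F_N=O(s^{N+1})$ and that $[s^{N+1}]F_N$ is a multiple of the single monomial $c^{N+1}$. It also follows that the only monomials in $[s^{N+2}]F_N$ that involve $\psi$ are of the form $c^{N+1}\psi_i$. So it suffices to compute $[c^{N+1}]D_{k,0}$ when $A=0$ and $\gamma=0$.

In that case $U_0=K_0+s\psi$ and $\ell=b\cdot By_0$. By (2.3) and (B.1), we have $\partial_s[c^k]U_k=\ell\,\partial_\zeta[c^{k-1}]U_{k-1}$ for $k\ge1$. Therefore
$$[c^k]U_k=\ell^k\Big(\frac{s^k}{k!}K_0^{(k)}(\zeta)+\frac{s^{k+1}}{(k+1)!}\psi^{(k)}(\zeta)\Big). \tag{C.1}$$
For $l=N+1-m\ge k$, set
$$d_{k,m}=[c^l]D_{k,m},\qquad \theta_l(s)=\kappa_{N+1}\frac{s^l}{l!}+\psi_{N+1}\frac{s^{l+1}}{(l+1)!}.$$
We claim that $d_{k,m}=\theta_l\,Q_{l,k}/m!$. For $l=k$ this is (C.1). For $l>k$, equation (B.2) gives
$$\partial_sd_{k,m}=(m+1)\big(\mathcal Bd_{k,m+1}+\ell\,d_{k-1,m+1}\big),\qquad d_{k,m}(0)=0.$$
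The claim follows by induction on $l$, using (A.1) and $\partial_s\theta_l=\theta_{l-1}$. Taking $m=0$ proves the lemma. ∎

We use the two-constants theorem in the following form [13, Section 4.3]. Let $h$ be subharmonic near the closure of a bounded domain. Suppose that $h\le M$ on the boundary, and that $h\le m\le M$ on a closed part $E$ of the boundary. Then $h(w)\le m\,\omega(w)+M(1-\omega(w))$, where $\omega(w)$ is the harmonic measure of $E$ seen from $w$.

**Lemma C.2.** Let $h_N$ be subharmonic, or identically $-\infty$, on a fixed disc $|w|<1+\delta_0$, and assume (2.4). Suppose that, for some $\delta_1\in(0,\delta_0)$,
$$\limsup_{N\to\infty}\ \max_{w\in[1,1+\delta_1]}\big(h_N(w)+\log w\big)\le0.$$
Then $\limsup_{N\to\infty}\max_{|w|\le1/2}h_N(w)<0$.

*Proof.* For small $\eta>0$, consider the disc $|w-1|<4\eta$ with the slit $E=[1+\eta,1+4\eta]$ removed. The harmonic measure of $E$, seen from any point with $|w-1|\le2\eta$, is at least some $\omega_0>0$. By scaling, $\omega_0$ does not depend on $\eta$.

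On $E$ we have $h_N\le-\log(1+\eta)+o(1)$ by hypothesis. On the whole boundary we have $h_N\le16C\eta^2+o(1)$ by (2.4). The two-constants theorem gives
$$h_N(w)\le-\omega_0\log(1+\eta)+16C\eta^2+o(1)\qquad\text{for }|w-1|\le2\eta.$$
Fix $\eta$ so small that the constant on the right is negative, and call it $-\vartheta$.

Letting $\delta\downarrow0$ in (2.4) shows that $h_N\le o(1)$ on the unit circle. On the arc of that circle where $|w-1|\le2\eta$, we have $h_N\le-\vartheta+o(1)$. This arc has harmonic measure bounded below from every point with $|w|\le1/2$. A second application of the two-constants theorem, now in the unit disc, completes the proof. ∎
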